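\documentclass[reqno]{amsart}
\usepackage{amssymb,latexsym,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\bigand}{\operatornamewithlimits{\hbox{\Large$\&$}}}
\newcommand{\SP}{\mathbb{SP}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\bA}{{\bf A}}
\newcommand{\bB}{{\bf B}}
\newcommand{\bC}{{\bf C}}
\newcommand{\bG}{{\bf G}}
\newcommand{\bH}{{\bf H}}
\newcommand{\bL}{{\bf L}}
\newcommand{\bt}{{\bf t}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bw}{{\bf w}}

\begin{document}

\title{Low equational complexity by homomorphism testing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 08B05; Secondary 08C15, 20M07, 20D99}
\keywords{equational complexity, quasivariety, finite group, Clifford semigroup, homomorphism testing}

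\begin{abstract}
Jackson showed that a finite naturally semilattice-ordered Clifford semigroup is finitely based when its subgroups have abelian Sylow subgroups, and otherwise has unbounded equational complexity in $O(\log^3 n)$. We give a short proof, in which a random sample of relations takes the place of a group presentation. The argument improves the upper bound to $O(\log^2 n)$ and the lower bound from $\Omega(\sqrt[4]{\log n})$ to $\Omega(\sqrt{\log n})$. The same bounds hold for the quasi-equational complexity of a finite group with a nonabelian Sylow subgroup.
\end{abstract}

\maketitle

\section{Introduction}

All algebras considered here have finite signature. The \emph{variety} $\V(\bA)$ generated by an algebra $\bA$ consists of the algebras satisfying every equation true in $\bA$. It is closed under homomorphic images, subalgebras and direct products; see Burris and Sankappanavar \cite{bursan}. An algebra outside $\V(\bA)$ therefore fails some equation of $\bA$, and one may ask how long that equation has to be.

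The \emph{length} of an equation is the total number of symbols in its two terms, written in prefix notation. The \emph{equational complexity} $\beta_\bA(n)$ is the least $\ell$ such that each algebra outside $\V(\bA)$ with fewer than $n$ elements fails an equation of $\bA$ of length at most $\ell$. This function is nondecreasing, and it is bounded if $\bA$ has a finite basis of equations. McNulty, Sz\'ekely and Willard \cite{MSzW} study it systematically, and Kun and V\'ertesi \cite{kunver} realise polynomial growth of every degree.

The first examples of unbounded polylogarithmic growth are due to Jackson \cite{jac:low}. His main theorem concerns a finite naturally semilattice-ordered Clifford semigroup~$\bC$. If every subgroup of $\bC$ has abelian Sylow subgroups, then $\bC$ is finitely based; otherwise $\beta_\bC$ is unbounded and lies in $O(\log^3 n)$. He also obtains a lower bound of order $\sqrt[4]{\log n}$. The finite basis classification has recently been extended to inverse semigroups by Shao and Yue \cite{shayue}.

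Jackson's upper bound comes from separating a finite group $\bH$ from a fixed finite group $\bG$ by a quasi-equation whose premise is a presentation of $\bH$. To find a short presentation, he uses the Oates--Powell theorem \cite{oatpow} to reduce to $\bH\in\V(\bG)$, bounds the simple groups in that variety, and lifts presentations along a composition series, in the spirit of Babai, Goodman, Kantor, Luks and P\'alfy \cite{bgklp}. The theory of flat algebras \cite{jac:flat} then carries the result over to Clifford semigroups.

Our observation is that the premise need not present $\bH$. It has only to exclude certain assignments into $\bG$, and with $O(\log|H|)$ variables there are only polynomially many assignments. By the homomorphism test of Blum, Luby and Rubinfeld \cite{BLR}, a random pair of entries from the multiplication table of $\bH$ excludes any given unwanted assignment with probability at least $1/6$. So $O(\log|H|)$ entries exclude them all. This uses no structure theory of $\bH$ and saves a logarithm. The passage to Clifford semigroups is made with one explicit family of homomorphisms. The outcome is Theorem~\ref{thm:main}, which contains Jackson's theorem.

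Both growth bounds, and in particular unboundedness, are proved from textbook facts. The finite basis assertion rests, as it does in \cite{jac:low}, on Ol'shanski\u{\i}'s finite basis theorem for groups with abelian Sylow subgroups. That theorem is stated below as Theorem~\ref{thm:ols}; it is the only result from the research literature that we use without proof.

\section{Quasi-equations and their complexity}\label{sec:prelim}

Logarithms are to base $2$ unless indicated, and implied constants may depend on the fixed algebra $\bG$ or $\bC$. A \emph{word} is a nonempty product of variables. A \emph{quasi-equation} is an implication
\begin{equation}\label{eq:qe}
\Big(\bigand_{1\le i\le t}\bu_i\approx\bv_i\Big)\rightarrow \bu\approx\bv ,
\end{equation}
where $t\geq 0$; its length is the sum of the lengths of its terms. We call it \emph{multiplicative} if all of its terms are words. For a finite algebra $\bA$, the models of the quasi-equations of $\bA$ form the class $\SP(\bA)$ of algebras that embed in direct powers of~$\bA$. Following \cite{jac:low}, we define the \emph{quasi-equational complexity} $\overline\beta_\bA$ in the same way as $\beta_\bA$, using quasi-equations and $\SP(\bA)$.

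A finite group $\bG$ may be taken in any signature between $\{\cdot\}$ and $\{\cdot,{}^{-1},1\}$. Indeed, if $q$ is its exponent, then it satisfies
\begin{equation}\label{eq:grp}
(xy)z\approx x(yz),\quad x^qy\approx y,\quad yx^q\approx y,\quad x^{-1}\approx x^{2q-1},\quad 1\approx x^q .
\end{equation}
Those of these laws that belong to the chosen signature define the groups of exponent dividing $q$, and they allow any quasi-equation to be rewritten as a multiplicative one.

\begin{thm}[Ol'shanski\u{\i} \cite{ols}]\label{thm:ols}
If all Sylow subgroups of a finite group $\bG$ are abelian, then there is a finite set $\Gamma$ of quasi-equations such that a group lies in $\SP(\bG)$ if and only if it satisfies $\Gamma$.
\end{thm}

After adjoining $x^qy\approx y$ and rewriting, we may take $\Gamma$ to be multiplicative.

\section{Short quasi-equations for finite groups}\label{sec:group}

This section proves the following sharpening of \cite[Theorem~1]{jac:low}.

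\begin{thm}\label{thm:group}
Let $\bG$ be a finite group, in any signature between $\{\cdot\}$ and $\{\cdot,{}^{-1},1\}$. If its Sylow subgroups are all abelian, then $\overline\beta_\bG$ is bounded. Otherwise $\overline\beta_\bG$ lies in both $O(\log^2 n)$ and $\Omega(\sqrt{\log n})$.
\end{thm}

We start with a form of the Blum--Luby--Rubinfeld test \cite{BLR}. For nonabelian groups the test is due to Ben-Or, Coppersmith, Luby and Rubinfeld \cite{BCLR}.

\begin{lem}\label{lem:test}
Let $\bG$ and $\bH$ be finite groups, let $z\in H$, and let $f\colon H\to G$ be any map. Suppose that more than $5/6$ of the pairs $(a,b)\in H^2$ satisfy both
\[
f(a)f(b)=f(ab)\quad\text{and}\quad f(a)f(z)=f(az).
\]
Then there is a homomorphism $\varphi\colon\bH\to\bG$ with $\varphi(z)=f(z)$.
\end{lem}

\begin{proof}
For $b\in H$ and $g\in G$, let $\delta(b,g)$ be the proportion of $a\in H$ for which $f(ab)\ne f(a)g$. Two properties are immediate:
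\begin{enumerate}
\item[(i)] $\delta(bc,gh)\le\delta(b,g)+\delta(c,h)$, since $a\mapsto ab$ permutes $H$;
\item[(ii)] if $\delta(b,g)+\delta(b,h)<1$, then $f(a)g=f(a)h$ for some $a$, so $g=h$.
\end{enumerate}
By hypothesis, $\delta(c,f(c))$ has average less than $1/6$ over $c\in H$. So for each $b\in H$ there is $c\in H$ with
\[
\delta(c,f(c))+\delta(c^{-1}b,f(c^{-1}b))<1/3 .
\]
Put $\varphi(b)=f(c)f(c^{-1}b)$ for such a $c$. Then $\delta(b,\varphi(b))<1/3$ by (i). For all $b,b'\in H$ we now have $\delta(bb',\varphi(b)\varphi(b'))<2/3$ and $\delta(bb',\varphi(bb'))<1/3$, so $\varphi$ is a homomorphism by (ii). Finally, $\delta(z,f(z))<1/6$ by hypothesis, and (ii) gives $\varphi(z)=f(z)$.
\end{proof}

The next lemma is the heart of the upper bound. The short words in its proof come from the cube construction of Babai and Szemer\'edi \cite{babsze}.

\begin{lem}\label{lem:short}
Let $\bG$ be a finite group. Every finite group $\bH\notin\SP(\bG)$ fails a multiplicative quasi-equation of length $O(\log^2|H|)$ that holds in $\bG$.
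\end{lem}

\begin{proof}
As $\bH\notin\SP(\bG)$, some $z\neq1$ in $H$ is sent to $1$ by every homomorphism $\bH\to\bG$.

Take a longest sequence $h_1,\dots,h_m$ in $H$ whose $2^m$ subproducts $h_1^{\varepsilon_1}\cdots h_m^{\varepsilon_m}$, with $\varepsilon_i\in\{0,1\}$, are distinct, and let $K$ be the set of these subproducts. Then $1\le m\le\log|H|$. For each $h\in H$ the sets $K$ and $Kh$ intersect, since otherwise $h$ would extend the sequence. Hence $H=K^{-1}K$. Introduce $2m$ variables, standing for the elements $h_i$ and $h_i^{-1}$, and for each $h\in H$ fix a word $\bw_h$ of at most $2m$ letters that represents $h$. For $a,b\in H$, let $\tau(a,b)$ be the formula
\[
\bw_a\bw_b\approx\bw_{ab}\ \ \&\ \ \bw_a\bw_z\approx\bw_{az}.
\]

Call an assignment $\theta$ of the variables into $G$ \emph{bad} if $\theta(\bw_z)\ne1$. By Lemma~\ref{lem:test}, applied to $f(h)=\theta(\bw_h)$, a bad assignment satisfies $\tau(a,b)$ for at most $5/6$ of the pairs $(a,b)$. Let $t$ be the least integer exceeding $8m\log|G|$, and choose $t$ pairs $(a_i,b_i)$ independently and uniformly from $H^2$. Since $(5/6)^4<1/2$, the expected number of bad assignments satisfying every $\tau(a_i,b_i)$ is at most
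\[
|G|^{2m}(5/6)^t<1 .
\]
For some choice of the pairs there are therefore none, and then $\bG$ satisfies
\[
\Big(\bigand_{1\le i\le t}\tau(a_i,b_i)\Big)\rightarrow\bw_z\bw_z\approx\bw_z .
\]
This quasi-equation has length $O(tm)=O(\log^2|H|)$. It fails in $\bH$ when each variable is given the value it stands for, because $z^2\ne z$.
\end{proof}

For the lower bound we use Ol'shanski\u{\i}'s idea \cite{ols} of taking a quotient of a direct power of a relatively free group of class two; see also the account in \cite{jac:low}. We find the element to be amalgamated by counting. This takes $O(k)$ free generators, where the construction described in \cite{jac:low} has order $k^2$, and that accounts for the better bound. Recall that the Frattini subgroup of a finite $p$-group $K$, the intersection of its maximal subgroups, is $\Phi(K)=K^pK'$.

\begin{lem}\label{lem:witness}
Let $\bG$ be a finite group with a nonabelian Sylow subgroup. For each $k\ge1$ there is a group $\bH_k\notin\SP(\bG)$, of order at most $2^{O(k^2)}$, whose $k$-generated subgroups all lie in $\SP(\bG)$.
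\end{lem}

\begin{proof}
Let $S$ be a nonabelian Sylow $p$-subgroup. Choose $a\in S$ whose image in $S/Z(S)$ is central of order $p$, and choose $b\in S$ not commuting with $a$. Then $[a,b]$ is central in $S$ and $[a,b]^p=[a^p,b]=1$. So $P=\langle a,b\rangle$ has central derived subgroup of order $p$.

Let $F$ be the free group in $\V(P)$ on $x_1,\dots,x_r$, where $r=(4k+2)\log_p|P|+2$. It embeds in a finite power of $P$, its derived subgroup $F'$ is central of exponent $p$, and $|F:F'|\le|P|^r$. The commutators $[x_i,x_j]$ with $i<j$ are independent, as one sees by sending $x_i,x_j$ to $a,b$ and the other generators to $1$. Thus $|F'|=p^{\binom r2}$.

Commutation in $F$ is multiplicative in each argument. Hence, for a subgroup $K=\langle g_1,\dots,g_k\rangle$ of $F$, every element of $K^pK'$ has the form
\[
g^p[g_1,h_1]\cdots[g_k,h_k].
\]
Such a product depends only on its $2k+1$ entries modulo $F'$. So at most $|P|^{(2k+1)r}$ elements of $F$ have this form, and this is less than $|F'|$ by the choice of $r$. Pick $d\in F'$ not of this form. Then $d$ is central of order $p$, and
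\begin{equation}\label{eq:frat}
\langle d\rangle\cap\Phi(K)=1\quad\text{for every $k$-generated subgroup $K$ of $F$.}
\end{equation}
Fix an integer $s$ greater than the number of subgroups of $\bG$, and put
\[
D=\{(d^{e_1},\dots,d^{e_s}) : e_1+\dots+e_s\equiv0 \pmod p\},\qquad \bH_k=F^s/D .
\]
Then $|H_k|\le|F|^s\le 2^{O(k^2)}$.

The $s$ copies of $F$ in $\bH_k$ commute with one another, and their copies of $d$ all equal one element $z\ne1$. A homomorphism $\bH_k\to\bG$ must send two of the copies onto the same subgroup. That subgroup is then abelian, so $z$ is sent to $1$. Hence $\bH_k\notin\SP(\bG)$.

Now let $\bL$ be a $k$-generated subgroup of $\bH_k$, and let $K$ be minimal among the subgroups of $F^s$ that map onto $\bL$. By minimality, $K$ is $k$-generated. Also $K\cap D\le\Phi(K)$, since a maximal subgroup of $K$ not containing $K\cap D$ would still map onto $\bL$. The $i$th projection therefore sends $K\cap D$ into $\langle d\rangle\cap\Phi(K_i)$, where $K_i$ is the image of $K$. By \eqref{eq:frat} we get $K\cap D=1$, and so $\bL\cong K\in\SP(\bG)$.
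\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:group}]
An algebra outside $\SP(\bG)$ either fails one of the laws \eqref{eq:grp} or is a group. So Theorem~\ref{thm:ols} gives the first assertion, and Lemma~\ref{lem:short} gives the upper bound. If some Sylow subgroup is nonabelian, then $\bH_k$ satisfies all quasi-equations of $\bG$ in at most $k$ variables, whence $\overline\beta_\bG(|H_k|+1)>k$. As $\overline\beta_\bG$ is nondecreasing and $|H_k|\le 2^{O(k^2)}$, the lower bound follows.
\end{proof}

\section{Short equations for semilattice-ordered Clifford semigroups}

A \emph{Clifford semigroup} is an inverse semigroup with central idempotents. Write $x^0$ for $xx^{-1}=x^{-1}x$, and order the idempotents by $e\le f$ if $ef=e$. We use the standard facts \cite[Chapter~4]{how} that $(xy)^0=x^0y^0$, and that a Clifford semigroup $\bB$ is the disjoint union of its maximal subgroups $\bB_e$, where $e$ is idempotent and $B_e=\{x:x^0=e\}$.

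A Clifford semigroup is \emph{naturally semilattice-ordered} if it has a further semilattice operation $\wedge$ such that multiplication distributes over $\wedge$ on both sides and
\begin{equation}\label{eq:nat}
x\wedge y\approx x(x\wedge y)^0 .
\end{equation}
These algebras are defined by a finite set $\Sigma$ of equations in the signature $\{\cdot,{}^{-1},\wedge\}$. We can now state the main theorem.

\begin{thm}\label{thm:main}
Let $\bC$ be a finite naturally semilattice-ordered Clifford semigroup. If the Sylow subgroups of every subgroup of $\bC$ are abelian, then $\bC$ is finitely based and $\beta_\bC$ is bounded. Otherwise $\beta_\bC$ is unbounded, and lies in both $O(\log^2 n)$ and $\Omega(\sqrt{\log n})$.
\end{thm}

The reduction to groups by means of flat extensions is due to Jackson \cite{jac:flat,jac:low}. The three lemmas below are versions of his results, with direct proofs.

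\begin{defn}
The \emph{flat extension} $\flat(\bH)$ of a group $\bH$ is obtained by adjoining a new element $0$, absorbing for multiplication and fixed by inversion, and setting $x\wedge x=x$ and $x\wedge y=0$ for $x\ne y$.
\end{defn}

The algebra $\flat(\bH)$ satisfies $\Sigma$, and its maximal subgroups are $\bH$ and $\{0\}$.

\begin{lem}\label{lem:proj}
Let $\bB$ satisfy $\Sigma$. For each idempotent $e$, the map
\[
\pi_e\colon\bB\to\flat(\bB_e),\qquad
\pi_e(x)=\begin{cases}xe&\text{if }e\le x^0,\\ 0&\text{otherwise,}\end{cases}
\]
is a homomorphism. It is onto unless it is constant, and in particular it is onto if $\bB_e$ is nontrivial. Together these maps embed $\bB$ in $\prod_e\flat(\bB_e)$.
\end{lem}

\begin{proof}
Note that $e\le x^0$ if and only if $xe\in B_e$. The map $\pi_e$ preserves multiplication and inversion because $e$ is central, $(xy)^0=x^0y^0$ and $(x^{-1})^0=x^0$. Let $w=x\wedge y$, so that $w=xw^0=yw^0$ by \eqref{eq:nat}. If $\pi_e(w)\ne0$, then $xe=ye=we\in B_e$, so $\pi_e(x)=\pi_e(y)=\pi_e(w)$. Conversely, if $\pi_e(x)=\pi_e(y)\ne0$, then $we=xe\wedge ye=xe\in B_e$, so $\pi_e(w)\neq0$. Thus $\pi_e$ preserves $\wedge$.

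The image of $\pi_e$ contains $B_e$. If it has two distinct elements, it also contains their meet, which is $0$.

Finally, suppose that $\pi_e(x)=\pi_e(y)$ for all $e$. Taking $e=x^0$ and $e=y^0$ shows that $x^0=y^0$, and for this idempotent $x=\pi_e(x)=\pi_e(y)=y$.
\end{proof}

Let $\rho$ be a multiplicative quasi-equation as in \eqref{eq:qe}, with variables $x_1,\dots,x_r$. Define $\rho^\flat$ to be the equation
\[
\bt\bu\approx\bt\bv,\qquad\text{where}\quad \bt=x_1\cdots x_r(\bu_1\wedge\bv_1)\cdots(\bu_t\wedge\bv_t).
\]
Its length is at most a constant multiple of the length of $\rho$.

\begin{lem}\label{lem:translate}
A model $\bB$ of $\Sigma$ satisfies $\rho^\flat$ if and only if every $\bB_e$ satisfies $\rho$.
\end{lem}

\begin{proof}
In a flat extension $\flat(\bH)$, the term $\bt$ is nonzero exactly when the variables take values in $H$ and the premise of $\rho$ holds. In that case $\bt$ can be cancelled. So $\flat(\bH)$ satisfies $\rho^\flat$ if and only if $\bH$ satisfies $\rho$.

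If every $\bB_e$ satisfies $\rho$, then $\bB$ satisfies $\rho^\flat$ by the embedding in Lemma~\ref{lem:proj}. If some $\bB_e$ fails $\rho$, then it is nontrivial, so $\flat(\bB_e)$ is a homomorphic image of $\bB$ that fails $\rho^\flat$.
\end{proof}

\begin{lem}\label{lem:member}
Let $\bC$ be a nontrivial finite model of $\Sigma$, and let $\bG=\prod_e\bC_e$. If $\bB$ satisfies $\Sigma$ and all its maximal subgroups lie in $\SP(\bG)$, then $\bB\in\V(\bC)$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:proj} it suffices to show that $\flat(\bH)\in\V(\bC)$ for $\bH\in\SP(\bG)$. A nontrivial such $\bH$ embeds in a nontrivial power $\bG^I$, and $\bG^I$ is a maximal subgroup of a power of $\bC$. By Lemma~\ref{lem:proj}, that power of $\bC$ maps onto $\flat(\bG^I)$, in which $\flat(\bH)$ embeds. If $\bH$ is trivial, choose a nonconstant $\pi_e$ on $\bC$. Its image is $\flat(\bC_e)$, in which $\flat(\bH)$ embeds.
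\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A trivial algebra has the basis $x\approx y$, so assume that $\bC$ is nontrivial, and put $\bG=\prod_e\bC_e$. Every subgroup of $\bC$ lies in some $\bC_e$. Hence the Sylow subgroups of $\bG$ are all abelian exactly when those of every subgroup of $\bC$ are. By Lemma~\ref{lem:translate}, $\bC$ satisfies $\rho^\flat$ whenever $\bG$ satisfies $\rho$.

\emph{Finite basis.} Suppose that the Sylow subgroups of $\bG$ are abelian, and take a multiplicative $\Gamma$ as in Theorem~\ref{thm:ols}. The finite set $\Sigma\cup\{\rho^\flat:\rho\in\Gamma\}$ holds in $\bC$. By Lemmas~\ref{lem:translate} and~\ref{lem:member}, each of its models lies in $\V(\bC)$. It is therefore a basis, and $\beta_\bC$ is bounded.

\emph{Upper bound.} Let $\bB\notin\V(\bC)$ have fewer than $n$ elements. If $\bB$ fails $\Sigma$, it fails an equation of $\bC$ of bounded length. Otherwise some $\bB_e$ lies outside $\SP(\bG)$, by Lemma~\ref{lem:member}. Lemma~\ref{lem:short} gives a multiplicative quasi-equation $\rho$ of length $O(\log^2 n)$ that holds in $\bG$ and fails in $\bB_e$. Then $\rho^\flat$ has length $O(\log^2 n)$, holds in $\bC$, and fails in $\bB$ by Lemma~\ref{lem:translate}.

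\emph{Lower bound.} Suppose that $\bG$ has a nonabelian Sylow subgroup, and take $\bH_k$ from Lemma~\ref{lem:witness}. Since $\bH_k\notin\SP(\bG)$, Lemmas~\ref{lem:short} and~\ref{lem:translate} give an equation $\rho^\flat$ that holds in $\bC$ and fails in $\flat(\bH_k)$. On the other hand, any $k$ elements of $\flat(\bH_k)$ lie in $\flat(\bL)$ for some $k$-generated subgroup $\bL$, and $\flat(\bL)\in\V(\bC)$ by Lemma~\ref{lem:member}. So $\flat(\bH_k)$ satisfies every equation of $\bC$ in at most $k$ variables, and $\beta_\bC(|H_k|+2)>k$. As $|H_k|\le2^{O(k^2)}$, the nondecreasing function $\beta_\bC$ lies in $\Omega(\sqrt{\log n})$. In particular it is unbounded.
\end{proof}

\begin{remark}
Theorem~\ref{thm:main} also holds for the $\{\cdot,\wedge\}$-reduct of $\bC$, which is an additively idempotent semiring. With $q$ the exponent of $\bG$, replace $x^{-1}$ by $x^{2q-1}$ throughout $\Sigma$. The resulting laws hold in $\bC$, and each of their models expands to a model of $\Sigma$. The equations $\rho^\flat$ do not involve inversion, so the same proof applies.
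\end{remark}

\end{document}
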